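\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bh}{\mathbf{h}}

\title[The number of sign changes of Kloosterman sums]{The number of sign changes of Kloosterman sums with moduli having three prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We show that $\Kl(1;q)$ changes sign at least $X^{7/9-\varepsilon}$ times as $q\le X$ runs through the products of exactly three distinct primes. Zhang and Zhong obtained infinitely many sign changes with at most six prime factors. Later work reduced six to three, with statements that give $\gg\log X$ sign changes up to $X$. The proof rests on an identity between five Kloosterman sums, which we difference along short lattice vectors that almost preserve the moduli. The other tools are the independence of Kloosterman sums to one fixed prime, the fundamental lemma of the sieve, and the Gowers uniformity of the primes in almost all short intervals.
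\bigskip

\textbf{Keywords} Kloosterman sum; Sign change; Linear forms in primes; Gowers norm
\bigskip

\textbf{MSC(2020)} 11L05, 11N36, 11B30
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For integers $m$ and $q\ge1$, put
$$
\Kl(m;q)=\frac1{\sqrt q}\sum_{\substack{x\ (\mathrm{mod}\ q)\\(x,q)=1}}e\Big(\frac{mx+\overline x}{q}\Big),\qquad e(t)=e^{2\pi it}.
$$
This number is real, and Weil's bound gives $|\Kl(m;p)|\le2$ for primes $p$. Katz \cite{Katz80} conjectured that for fixed $m\ne0$ the values $\Kl(m;p)$ follow the Sato--Tate law. It is still unknown whether $\Kl(1;p)$ takes each sign infinitely often.

Fouvry and Michel \cite{FM} combined sieve methods with spectral theory to find both signs on square-free moduli with at most $23$ prime factors. The number $23$ was lowered to $18$ by Sivak-Fischler \cite{SF}, to $15$ by Matom\"aki \cite{Mat}, and to $10$ and $7$ by Xi \cite{Xi1,Xi2}. Zhang and Zhong \cite[Theorem 1.2]{ZZ} then proved that there are infinitely many sign changes with at most $6$ prime factors.

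Since then Xiao \cite{Xiao} has reached $5$, and Xiao and Li \cite{XL} have reached $4$. The present record is due independently to Matom\"aki and Xi \cite{MX}, Hu, Liu and Zhang \cite{HLZ}, and Liu \cite{Liu}. It states that
\begin{equation}\label{record}
\#\{X<q\le2X:\ \mu^2(q)=1,\ \omega(q)\le3,\ \pm\Kl(1;q)>0\}\gg\frac X{\log X}.
\end{equation}
Using linear forms in primes, Li and Zhong \cite{LZ} found $X^{1-\varepsilon}$ moduli of each sign in $(X,2X]$ with exactly three prime factors.

These theorems count the moduli of each sign, but say little about how often the sign changes. They allow the sign to stay constant on intervals of length $\asymp X$, and so they guarantee only $\gg\log X$ changes up to $X$. Even for unrestricted moduli, Kuznetsov's estimate \cite{Kuz}
$$
\sum_{q\le X}\Kl(1;q)\ll_\varepsilon X^{2/3+\varepsilon}
$$
gives no information on intervals shorter than $X^{2/3}$.

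\subsection{Our result}

For square-free $q$ the sum $\Kl(m;q)$ is never zero (see Section \ref{sec:cycle}). Given a set $\mathcal Q$ of square-free numbers, list its elements up to $X$ in increasing order. Let $S_m(X;\mathcal Q)$ be the number of consecutive pairs $q<q'$ in the list with $\Kl(m;q)\Kl(m;q')<0$. Enlarging $\mathcal Q$ cannot decrease this number.

\begin{theorem}\label{thm1}
Fix integers $m\ne0$ and $k\ge3$, and $\varepsilon>0$. Let $\mathcal Q_k$ be the set of square-free numbers with exactly $k$ prime factors. Then for all sufficiently large $X$,
$$
S_m(X;\mathcal Q_k)\ge X^{7/9-\varepsilon}.
$$
In particular, $\Kl(1;q)$ changes sign at least $X^{7/9-\varepsilon}$ times on the square-free $q\le X$ with $\omega(q)\le3$.
\end{theorem}

Thus the theorem of \cite{ZZ} holds with three prime factors in place of six, and with $X^{7/9-\varepsilon}$ sign changes up to $X$. The gain over \cite{MX,HLZ,Liu,LZ} is in the number of sign changes. We do not improve the count in \eqref{record}. If more prime factors are allowed, the exponent increases.

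\begin{theorem}\label{thm2}
Fix $m\ne0$ and $\varepsilon>0$. There is $k=k(\varepsilon)$ such that, for all sufficiently large $X$, the sum $\Kl(m;q)$ changes sign at least $X^{4/5-\varepsilon}$ times on the square-free $q\le X$ with $\omega(q)\le k$.
\end{theorem}

One expects $X^{1-o(1)}$ sign changes, and one expects them for one or two prime factors as well. We prove neither statement. Section \ref{sec:concl} explains where the method stops.

Several ideas come from earlier work. Li and Zhong \cite{LZ} form moduli from a small prime and prime values of two linear forms, so that different moduli share their Kloosterman factors at the large primes. The small prime then supplies the oscillation. We use this device in Section \ref{sec:cycle}. The repeated use of Cauchy's inequality with sieve weights follows the generalized von Neumann theorem of Green and Tao \cite{GT}. Moving along a hyperbola in the direction of a rational tangent is familiar from lattice point problems \cite{Hux}. The new step is to use such moves to eliminate an unknown sign pattern with few jumps.

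\medskip
\textbf{Notations.}
\begin{itemize}
\item $\omega(q)$ is the number of distinct prime factors of $q$, and $p$ is a prime.
\item $\E$ and $\PP$ denote expectation and probability. Random variables are independent and uniform on their stated ranges, unless they are defined in terms of others. The distance between two laws is the total variation distance.
\item $N$ is the main parameter, and $o(1)$ refers to $N\to\infty$ with $m,d,\delta,s,r,w$ below fixed. Constants in $O$ and $\ll$ are absolute unless indicated. The subscript $*$ allows dependence on all fixed parameters.
\end{itemize}

\section{Preliminary}

\subsection{A cycle of five moduli}\label{sec:cycle}

Put $Z_q(x)=\Kl(m\overline x^{\,2};q)$ if $(x,q)=1$, and $Z_q(x)=0$ otherwise. This is an even function of $x$ modulo $q$. For pairwise coprime $x,q_1,q_2$, the Chinese remainder theorem gives
\begin{equation}\label{twist}
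Z_{q_1q_2}(x)=Z_{q_1}(xq_2)Z_{q_2}(xq_1).
\end{equation}
In $\Z[e(1/p)]$ we have $\sqrt p\,\Kl(a;p)\equiv-1$ modulo $1-e(1/p)$, for every $a$. Hence $Z_q(x)\ne0$ when $q$ is square-free and $(x,q)=1$.

Let $d$ be a fixed odd square-free number. Let $r\equiv11\pmod{12}$ be a prime not dividing $md$, and write $r=4b+3$, so that $b\equiv2\pmod 3$. For $\xi=(x,y)$ define
$$
L_0=x+4y,\quad L_1=x+2y,\quad L_2=x,\quad L_3=(2b+1)x-2y,\quad L_4=bx-3y.
$$
Indices are read modulo $5$. Each form has coprime coefficients. Up to sign, the determinant of any two of the forms is one of
\begin{equation}\label{dets}
2,\quad3,\quad4,\quad2b+3,\quad r,\quad r+1,\quad2r.
\end{equation}
Direct expansion gives
\begin{equation}\label{rel}
\begin{gathered}
rL_1-2L_4=(2b+3)L_0,\qquad L_2+L_0=2L_1,\qquad L_3+L_1=(2b+2)L_2,\\
2L_4+rL_2=3L_3,\qquad L_3-L_0=2L_4.
\end{gathered}
\end{equation}
Put $\ell_0=\ell_1=\ell_2=r$ and $\ell_3=\ell_4=2$, and define
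$$
q_j(\xi)=d\ell_jL_j(\xi)L_{j+1}(\xi),\qquad F(\xi)=\prod_{j=0}^2Z_r\big(dL_j(\xi)L_{j+1}(\xi)\big).
$$
The function $F$ depends only on $\xi$ modulo $r$, and $|F|\le8$. If $F(\xi)\ne0$, then $r$ divides none of the five numbers $L_j(\xi)$. For $j=4$ this follows from the first relation in \eqref{rel}.

\begin{lemma}\label{lem:cycle}
Suppose that the five numbers $L_j(\xi)$ are positive, square-free, pairwise coprime and coprime to $2rd$. Then
$$
\prod_{j=0}^4\sgn\Kl(m;q_j(\xi))=\sigma_0\sgn F(\xi),
$$
where $\sigma_0=\pm1$ depends on $\xi$ only through its class modulo $d$.
\end{lemma}

\begin{proof}
By \eqref{twist},
$$
\Kl(m;q_j)=Z_d(\ell_jL_jL_{j+1})\,Z_{\ell_j}(dL_jL_{j+1})\,Z_{L_j}(d\ell_jL_{j+1})\,Z_{L_{j+1}}(d\ell_jL_j).
$$
The relations \eqref{rel} show that $\ell_jL_{j+1}\equiv\pm\ell_{j-1}L_{j-1}\pmod{L_j}$ for every $j$. So in the product over $j$, the two factors with modulus $L_j$ are equal. The two factors with modulus $2$ are also equal. The factors with modulus $r$ give $F(\xi)$, and those with modulus $d$ depend only on $\xi$ modulo $d$. No factor vanishes.
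\end{proof}

For example, $r=11$ and $\xi=(7,3)$ give $(L_0,\dots,L_4)=(19,13,7,29,5)$.

\subsection{Outline of the proof}\label{sec:outline}

Fix $0<\delta<1/100$ and $\theta\in\{1/3,1/5\}$. Let $s$ be a large number, and let $w>2r+d$ be large. We shall choose $s,r,w$ in this order, each exceeding a suitable absolute constant. Put
$$
W=\prod_{p\le w}p,\qquad W_0=\frac Wr,\qquad B=\frac{3s}\delta,\qquad z=N^{1/B},\qquad\cE=e^{-s}+\frac1w.
$$

Fix $c\in\Z^2$ such that every $L_j(c)$ is coprime to $W_0$. Such a vector exists. Modulo $2$ take $(1,b+1)$, and modulo $3$ take $(1,0)$. Modulo a prime $p\ge5$, the five forms exclude at most five of the $p+1$ lines through the origin.

Set
$$
K=\lfloor N^\delta\rfloor,\qquad Y=\lfloor N^{\theta+3\delta}\rfloor,\qquad A=\lfloor N^{(1-2\theta)/3-2\delta}\rfloor,\qquad S=\frac{NA^2Y}{K^6}.
$$
For large $N$ we have
\begin{equation}\label{sizes}
K\le A,\qquad K^2A\le Y,\qquad A^3Y^2\asymp N,\qquad S\asymp N^{(5-\theta)/3-7\delta}.
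\end{equation}
Choose at random an integer $\lambda$ and integer vectors $v,\eta$ with
$$
\lambda\in(N/A,2N/A],\qquad v\in(10A,11A]\times(0,A],
$$
$$
\eta\in[WY,2WY)^2,\qquad\eta\equiv c\pmod{W_0},
$$
and put
$$
\xi=W\lambda v+\eta.
$$
So $\xi$ lies in a thin strip beside the ray through $v$. Its class modulo $r$ is uniform. We have $L_j(v)\asymp_rA$ and $L_j(\xi)\asymp_*N$, and
\begin{equation}\label{det}
8WAY\le\det(v,\xi)=\det(v,\eta)\le22WAY.
\end{equation}
Also $0<L_2(\xi)<L_1(\xi)<L_0(\xi)<L_4(\xi)<L_3(\xi)$ for large $N$.

For $z'>w$, let $\nu_{z'}(n)=\prod_{w<p<z'}(1-1/p)^{-1}$ if $n$ has no prime factor in $(w,z')$, and let $\nu_{z'}(n)=0$ otherwise. Write $\nu=\nu_z$. Let $\Lambda^*(n)=\frac{\varphi(W)}W\log n$ if $n$ is a prime in $[z,N^{3/2}]$, and let $\Lambda^*(n)=0$ otherwise. By Mertens' theorem, for large $N$,
$$
0\le\Lambda^*\le B\nu\ll_*\log N.
$$

We need three propositions. The first shows that the strips contain many points at which all five forms are prime.

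\begin{proposition}\label{prop1}
Let $\theta=1/3$, and let $\rho\in\F_r^2$ satisfy $F(\rho)\ne0$. Then
$$
\E\Big(\prod_{j=0}^4\Lambda^*(L_j(\xi))\ \Big|\ \xi\equiv\rho\ (\mathrm{mod}\ r)\Big)=1+O(B^5\cE^{1/32})+O_r(B^4w^{-1/16})+o(1).
$$
\end{proposition}

The second shows that the moduli are well spread.

\begin{proposition}\label{prop2}
Fix $C>0$. For every set $\mathcal S$ of at most $S$ real numbers and every $j$,
$$
\PP\big(\operatorname{dist}(q_j(\xi),\mathcal S)\le CKAY\big)\ll_*\frac1K.
$$
\end{proposition}

The third shows that a sign pattern with few jumps cannot correlate with $F$.

\begin{proposition}\label{prop3}
Let $\sigma:\mathbb R\to\{\pm1\}$ be a step function with at most $S$ points of discontinuity, and let $a:\Z\to\mathbb R$ satisfy $0\le a\le B\nu$. Then, uniformly in $\sigma$ and $a$,
$$
\E\,F(\xi)\prod_{j=0}^4a(L_j(\xi))\,\sigma(q_j(\xi))\ll B^5(r^{-1/2}+\cE)^{1/1024}+o(1).
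$$
\end{proposition}

If $\sigma$ is the sign of the Kloosterman sum and $a=\Lambda^*$, then by Lemma \ref{lem:cycle} there is no cancellation in the last average. Propositions \ref{prop1} and \ref{prop3} will therefore force more than $S$ sign changes.

\section{Some Lemmas}

\begin{lemma}\label{lem:katz}
Let $c_1,\dots,c_t$ be distinct elements of $\F_r^\times$, and let $n_1,\dots,n_t\ge0$ be integers. Then
$$
\frac1{r-1}\sum_{u\in\F_r^\times}\prod_{i=1}^t\Kl(c_iu^{-4};r)^{n_i}=\prod_{i=1}^t\Big(\frac1{2\pi}\int_{-2}^2x^{n_i}\sqrt{4-x^2}\,dx\Big)+O\Big(\frac{2^{n_1+\dots+n_t}}{\sqrt r}\Big).
$$
\end{lemma}

\begin{proof}
This is the independence of multiplicative translates of the Kloosterman sheaf \cite{Katz88,FKM}. It is stated in this form in \cite[Lemma 4.2]{LZ}.
\end{proof}

The $i$-th factor on the right is $0$ if $n_i=1$, and is $1$ if $n_i=2$.

\begin{lemma}\label{lem:F}
If $r$ is large enough, then $r^{-2}\sum_{\rho\in\F_r^2}|F(\rho)|\ge1/10$.
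\end{lemma}

\begin{proof}
The forms $L_0L_1$, $L_1L_2$, $L_2L_3$ are non-zero and pairwise non-proportional modulo $r$. Indeed, only the first has a $y^2$ term, and $L_1,L_3$ have determinant $-(r+1)$. So for all but $O(r)$ vectors $\rho$, the squares of their three values are non-zero and distinct. For such $\rho$, Lemma \ref{lem:katz} shows that the mean of $F(u\rho)^2$ over $u\in\F_r^\times$ is $1+O(r^{-1/2})$. Hence the mean of $F^2$ on $\F_r^2$ is $1+O(r^{-1/2})$. Now use $|F|\ge F^2/8$.
\end{proof}

We call a random integer vector \emph{well distributed} if, for every square-free $q$ coprime to $W$, its law modulo $q$ is within $O_*(qN^{-\delta})$ of the uniform law. In a fixed dimension, this holds for a product of arithmetic progressions with lengths $\gg_*N^\delta$ and differences dividing $W$. It also holds for the lattice points of any translate of a fixed convex body dilated by a factor at least $N^\delta$.

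We call integer polynomials $\psi_1,\dots,\psi_t$ \emph{separated} if, modulo every prime $p>w$, each vanishes on a proportion exactly $1/p$ of all points, and any two vanish together on a proportion at most $2/p^2$. We use the following sufficient condition. Suppose that each $\psi_i$ is a linear form in one block of variables, plus a polynomial in the other variables. Suppose also that, modulo every $p>w$, the linear forms are non-zero and each pair $\psi_i,\psi_j$ satisfies one of the following:
\begin{itemize}
\item[(i)] the two linear forms are linearly independent;
\item[(ii)] they are equal, and $\psi_i-\psi_j$ is a non-zero polynomial of degree at most $2$.
\end{itemize}
Then the family is separated. This follows from the Schwartz--Zippel bound: a non-zero polynomial of degree $n$ over $\F_p$ vanishes on a proportion at most $n/p$ of all points.

\begin{lemma}\label{lem:sieve}
Let $x$ be well distributed, and let $\psi_1,\dots,\psi_t$ be separated. Suppose that $w\ge2t$ and $w<z'\le N^{\delta/(3s')}$, where $s'\ge1$. Then, uniformly in the polynomials,
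$$
\E\prod_{i=1}^t\nu_{z'}(\psi_i(x))=1+O_t(e^{-s'}+1/w)+o(1).
$$
\end{lemma}

\begin{proof}
For square-free $q$, let $g(q)$ be the proportion of points modulo $q$ at which $\psi_1\cdots\psi_t$ vanishes. This function is multiplicative. For $p>w$ we have $g(p)\le t/p$ and $g(p)=t/p+O_t(p^{-2})$. The probability that $q$ divides $\psi_1(x)\cdots\psi_t(x)$ is $g(q)+O_*(qN^{-\delta})$ when $(q,W)=1$.

Apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} in dimension $t$, with level $N^{\delta/3}$. The probability that the product has no prime factor in $(w,z')$ is
$$
\big(1+O_t(e^{-s'})\big)\prod_{w<p<z'}(1-g(p))+O_*(N^{-\delta/3}).
$$
The product here equals $(1+O_t(1/w))\prod_{w<p<z'}(1-1/p)^t$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:cs}
Let $y,h_1,\dots,h_n$ be independent random variables with finite ranges. Let $G,g_i,\nu_i$ be real functions of them. Suppose that $g_i$ and $\nu_i$ do not depend on $h_i$, and that $|g_i|\le\nu_i$. Take independent copies $h_i^0,h_i^1$ of $h_i$, and write $\bh^\beta=(h_1^{\beta_1},\dots,h_n^{\beta_n})$ for $\beta\in\{0,1\}^n$. Assume that $\E\prod_{\beta\in\Omega}\nu_i(y,\bh^\beta)\le2$ for every $i$ and every $\Omega\subseteq\{\beta:\beta_i=0\}$. Then
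$$
\Big|\E\,G\prod_{i=1}^ng_i\Big|\le2\Big(\E\prod_\beta G(y,\bh^\beta)\prod_{i=1}^n\prod_{\beta:\,\beta_i=0}\nu_i(y,\bh^\beta)\Big)^{1/2^n}.
$$
\end{lemma}

\begin{proof}
Let $\Omega_l=\{\beta:\beta_i=0\text{ for }i>l\}$, and put
$$
Q_l=\E\prod_{\beta\in\Omega_l}\Big(G\prod_{i>l}g_i\Big)(y,\bh^\beta)\prod_{i\le l}\ \prod_{\beta\in\Omega_l,\ \beta_i=0}\nu_i(y,\bh^\beta).
$$
In $Q_{l-1}$, the factors $g_l$ do not involve $h_l^0$. Average the other factors over $h_l^0$ first. Cauchy's inequality with the weight $\prod_{\beta\in\Omega_{l-1}}\nu_l(y,\bh^\beta)$ then gives $Q_{l-1}^2\le2Q_l$. Hence $|Q_0|\le2Q_n^{1/2^n}$.
\end{proof}

For $f:\Z\to\mathbb C$ of finite support, the Gowers norm of order $4$ is defined by
$$
\|f\|_{U^4}^{16}=\sum_{n\in\Z,\ g\in\Z^4}\ \prod_{\beta\in\{0,1\}^4}\mathcal C^{|\beta|}f(n+\beta\cdot g),
$$
where $\mathcal C$ is complex conjugation. For an interval $I$, put $\|f\|_{U^4(I)}=\|f1_I\|_{U^4}/\|1_I\|_{U^4}$. Note that $\|1_I\|_{U^4}^{16}\asymp|I|^5$.

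We use three standard facts \cite[Appendix B]{GT}. The norm satisfies the triangle inequality. It is unchanged when $f(n)$ is multiplied by $e(\alpha n)$. Finally, if the sixteen copies of $f$ above are replaced by functions $f_\beta$, the sum is at most $\prod_\beta\|f_\beta\|_{U^4}$ in absolute value. The last fact is the Gowers--Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:mrstt}
Fix $\varepsilon>0$, and let $T^{1/3+\varepsilon}\le H\le T^{1-\varepsilon}$. Let $\Lambda$ be the von Mangoldt function, and put
$$
R=\exp\big((\log T)^{1/10}\big),\qquad\Pi=\prod_{p<R}p,\qquad\Lambda^\sharp(n)=\frac{\Pi}{\varphi(\Pi)}1_{(n,\Pi)=1}.
$$
As $T\to\infty$, we have $\|\Lambda-\Lambda^\sharp\|_{U^4((x,x+H])}=o(1)$ for all $x\in[T,2T]$ outside a set of measure $o(T)$.
\end{lemma}

\begin{proof}
This is a case of the Gowers uniformity theorem of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}.
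\end{proof}

\begin{lemma}\label{lem:W}
Fix $0<C_1<C_2$ and an integer $c_0$ coprime to $W$. Put $f(n)=\Lambda^*(Wn+c_0)-1$ and $H=\lfloor N^{1/3+2\delta}\rfloor$. Then
$$
\frac1N\sum_{C_1N\le n\le C_2N}\|f\|_{U^4((n,n+H])}^{16}\ll\frac{C_2}w+o(1).
$$
\end{lemma}

\begin{proof}
The sixteen polynomials $W(n+\beta\cdot g)+c_0$ are separated. Since $|f(n)|\le1+B\nu(Wn+c_0)$, Lemma \ref{lem:sieve} shows that every term of the sum is $O_*(1)$. We may therefore discard $o(N)$ values of $n$.

Cover the range of $Wn+c_0$ by $O_*(1)$ intervals $[T,2T]$, and apply Lemma \ref{lem:mrstt} with length $WH$. The indicator of a class modulo $W$ is an average of linear phases. So restriction to that class does not increase the unnormalized norm. For all but $o(N)$ values of $n$ we obtain
$$
\|(\Lambda-\Lambda^\sharp)(W\cdot+c_0)\|_{U^4((n,n+H])}=o(1).
$$
Each interval contains $O_*(\log N)$ proper prime powers, and these contribute $o(1)$ to the norm. Finally,
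$$
\frac{\varphi(W)}W\Lambda^\sharp(Wn+c_0)=\nu_R(Wn+c_0).
$$
Expand the sixteenth power of the norm of $\nu_R(W\cdot+c_0)-1$, and apply Lemma \ref{lem:sieve} with $z'=R$ and $s'\to\infty$. The main terms cancel and leave $O(1/w)+o(1)$. The triangle inequality finishes the proof.
\end{proof}

From now on, $\kappa_j\in\Z^2$ denotes the vector for which $L_j(x)=\det(\kappa_j,x)$ for all $x$. Thus $L_j(\kappa_j)=0$. By \eqref{dets}, for $i\ne j$ the integer $L_j(\kappa_i)$ is non-zero and has no prime factor above $w$.

\section{Proof of the first Proposition}

Given $\xi\equiv\rho\pmod r$, we have $\eta=c_\rho+Wy$, where $c_\rho\in[0,W)^2$ is fixed and $y$ is uniform on $[Y,2Y)^2\cap\Z^2$. Each $L_j(c_\rho)$ is coprime to $W$. Put
$$
\zeta=\lambda v+y,\qquad f_j(n)=\Lambda^*(Wn+L_j(c_\rho)),\qquad\widetilde\nu_j(n)=\nu(Wn+L_j(c_\rho)).
$$
We have $L_i(\zeta)\asymp_rN$. For fixed $v$ and $n$, the equation $L_i(\zeta)=n$ allows $O_r(Y/A)$ values of $\lambda$, and at most $Y$ vectors $y$ for each. Hence
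\begin{equation}\label{density}
\PP(L_i(\zeta)=n)\ll_r1/N.
\end{equation}
This estimate holds for both values of $\theta$.

By telescoping,
$$
\E\prod_{j=0}^4f_j(L_j(\zeta))-1=\sum_{i=0}^4T_i,\qquad T_i=\E\,\big(f_i(L_i(\zeta))-1\big)\prod_{j>i}f_j(L_j(\zeta)).
$$
Fix $i$, write $f=f_i-1$, and let $H=\lfloor N^{1/3+2\delta}\rfloor$.

\subsection{Removal of the other forms}

Choose $h_0,\dots,h_4\in\{1,\dots,H\}$ at random, and replace $\zeta$ by $\zeta+\sum_jh_j\kappa_j$. A translation by $O_r(H)$ changes the law of $y$ by $O_r(1/K)$. The integrand is $O_*(\log^5N)$, so $T_i$ changes by $o(1)$.

The $j$-th factor does not depend on $h_j$. Apply Lemma \ref{lem:cs} to the four variables $h_j$ with $j\ne i$. Use the function $f_j/B$ and the weight $\widetilde\nu_j$ when $j>i$, and the constant $1$ when $j<i$. This gives
$$
|T_i|\le2B^4\big(\E\,D\mathcal N\big)^{1/16}+o(1),
$$
where
$$
D=\prod_{\beta\in\{0,1\}^4}f\Big(L_i(\zeta)+\sum_{j\ne i}L_i(\kappa_j)h_j^{\beta_j}\Big)
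$$
and $\mathcal N$ is the average over $h_i$ of the product of the weights. Note that $D$ does not depend on $h_i$.

To justify this step, consider the polynomials at which $\Lambda^*$ and $\nu$ are evaluated, with $y$ as the block of variables. Two of them that come from different forms satisfy (i). Two that come from the same form satisfy (ii), because $L_j(\kappa_l)\not\equiv0\pmod p$ for $l\ne j$ and $p>w$. So they are separated, and Lemma \ref{lem:sieve} gives the hypothesis of Lemma \ref{lem:cs}. The family remains separated when $\mathcal N^2$ is expanded with two copies of $h_i$.

Let $D^*$ be $D$ with $f$ replaced by $1+B\widetilde\nu_i$, so that $|D|\le D^*$. By Lemma \ref{lem:sieve},
$$
\E\,D^*\mathcal N^l=(1+B)^{16}\big(1+O(\cE)+o(1)\big)\qquad(l=0,1,2).
$$
Therefore
\begin{equation}\label{weights}
|\E\,D(\mathcal N-1)|\le(\E D^*)^{1/2}\big(\E D^*(\mathcal N-1)^2\big)^{1/2}\ll B^{16}\cE^{1/2}+o(1).
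\end{equation}

\subsection{Upper bound for $\E D$}

Put $n=L_i(\zeta)$ and $g_j=L_i(\kappa_j)(h_j^1-h_j^0)$ for $j\ne i$. The coefficients of $L_i$ are coprime. So translating $n$ by any integer of size $O_r(H)$ changes its law by $O_r(1/K)$. Hence
$$
\E D=\E\,\frac1H\sum_{n<u\le n+H}\ \prod_\beta f(u+\beta\cdot g)+o(1).
$$

Fix $n$. All arguments of $f$ lie in $J=(n-CH,n+CH]$ for some integer $C=C(r)$. So we may replace $f$ by $f1_J$ in the factors with $\beta\ne0$. The $g_j$ are independent, and
$$
\PP(g_j=t)=\int_0^1|\chi_j(\alpha)|^2e(t\alpha)\,d\alpha,\qquad\chi_j(\alpha)=\frac1H\sum_{h=1}^He\big(\alpha L_i(\kappa_j)h\big).
$$
Here $\int_0^1|\chi_j(\alpha)|^2d\alpha=1/H$. The phase $e(\alpha g_j)=e(\alpha(u+g_j))e(-\alpha u)$ can be absorbed into two of the sixteen functions. By the Gowers--Cauchy--Schwarz and triangle inequalities, the average over $u$ and $g$ is at most
$$
H^{-5}\|f1_{(n,n+H]}\|_{U^4}\|f1_J\|_{U^4}^{15}\ll_r\sum_{|l|\le C}\|f\|^{16}_{U^4((n+lH,\,n+(l+1)H])}
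$$
in absolute value.

Now average over $n$. By \eqref{density} and Lemma \ref{lem:W} we get $\E D\ll_r1/w+o(1)$. Together with \eqref{weights}, this gives
$$
T_i=O(B^5\cE^{1/32})+O_r(B^4w^{-1/16})+o(1),
$$
which proves Proposition \ref{prop1}.

\section{Proof of the second Proposition}

In this section all implied constants may depend on the fixed parameters. Fix $j$, and put
$$
a_1=WL_j(v),\quad a_2=WL_{j+1}(v),\quad P_1=L_j(\xi),\quad P_2=L_{j+1}(\xi),
$$
$$
M=a_1a_2,\qquad U=a_2P_1+a_1P_2,\qquad V=a_1P_2-a_2P_1.
$$
The number $V$ is a fixed non-zero multiple of $\det(v,\xi)$. So by \eqref{det},
\begin{equation}\label{UV}
M\asymp A^2,\qquad U\asymp NA,\qquad|V|\asymp AY,\qquad U^2-V^2=4MP_1P_2.
\end{equation}
The pair $(a_1,a_2)$ determines $v$, and $(P_1,P_2)$ determines $\xi$. Given $v$ and $\xi$, there are $O(Y/A)$ choices of $(\lambda,\eta)$. Each triple $(\lambda,v,\eta)$ has probability $\asymp1/(NAY^2)$.

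Call a triple \emph{good} if the greatest common divisor of the coordinates of $v$ is at most $K$. The other triples have total probability $\ll\sum_{g>K}g^{-2}\ll1/K$. For a good triple, $\gcd(a_1,a_2)\ll K$.

We count the pairs of good triples with
\begin{equation}\label{close}
|P_1P_2-P_1'P_2'|\le KAY,
\end{equation}
where a dash refers to the second triple.

\subsection{The variables $v,v',U,U'$}

By \eqref{UV} and \eqref{close}, we have $U^2/M-U'^2/M'\ll Y^2$. Put $\alpha=\sqrt{M'/M}\asymp1$. Then, by \eqref{sizes},
\begin{equation}\label{dioph}
|\alpha U-U'|\ll AY^2/N\ll A^{-2}.
\end{equation}
In particular, $U'$ is determined by $v$, $v'$ and $U$.

By the divisor bound, $MM'$ is a square for at most $A^2N^{o(1)}$ pairs $(v,v')$. For each of these we use the trivial bound $O(NA)$ for the number of $U$.

Suppose that $MM'$ is not a square. Dirichlet's theorem gives coprime integers $u,t$ with $1\le t\le A^4$ and $|\alpha t-u|\le A^{-4}$. On the other hand,
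$$
|\alpha t-u|=\frac{|M't^2-Mu^2|}{M(\alpha t+u)}\gg\frac1{A^2t},
$$
so $t\gg A^2$. As $U$ runs through $t$ consecutive integers, the points $\alpha U$ modulo $1$ lie within $A^{-4}$ of $t$ equally spaced points. Hence $O(t/A^2)$ of them satisfy \eqref{dioph}. Since $t\ll NA$, there are $O(N/A)$ values of $U$ in all.

The number of quadruples $(v,v',U,U')$ is therefore
$$
\ll A^2N^{o(1)}\cdot NA+A^4\cdot N/A\ll N^{1+o(1)}A^3.
$$

\subsection{The remaining variables}

Given $v$ and $U$, two possible pairs $(P_1,P_2)$ differ by a multiple of $(a_1,-a_2)/\gcd(a_1,a_2)$. So their values of $V$ differ by $\gg A^2/K$. This leaves $O(KY/A)$ choices of $(P_1,P_2)$.

Once $P_1P_2$, $v'$ and $U'$ are known, \eqref{UV} and \eqref{close} confine $V'^2$ to an interval of length $O(KA^3Y)$. Since $|V'|\asymp AY$, they confine $|V'|$ to an interval of length $O(KA^2)$. This leaves $O(K^2)$ choices of $(P_1',P_2')$.

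Including the choices of $(\lambda,\eta)$ and $(\lambda',\eta')$, we find that the number of pairs of good triples satisfying \eqref{close} is
$$
\ll N^{1+o(1)}A^3\cdot K^3(Y/A)^3=N^{1+o(1)}K^3Y^3.
$$

Partition $\mathbb R$ into intervals $I$ of length $KAY$. Let $\pi_I$ be the probability that the triple is good and $q_j(\xi)\in I$. We have shown that
$$
\sum_I\pi_I^2\ll\frac{N^{1+o(1)}K^3Y^3}{(NAY^2)^2}=\frac{N^{o(1)}}{K^3S}.
$$
The points within $CKAY$ of $\mathcal S$ are covered by $O(S)$ of these intervals. By Cauchy's inequality, the probability in Proposition \ref{prop2} is
$$
\ll K^{-1}+N^{o(1)}K^{-3/2}\ll K^{-1}.
$$

\section{Proof of the third Proposition}

\subsection{Directions that almost preserve a modulus}

For $0\le j\le4$, put
$$
\tau_j=L_{j+1}(v)\kappa_j+L_j(v)\kappa_{j+1},\qquad\Delta_j=\det(\kappa_j,\kappa_{j+1}).
$$
Then $L_j(\tau_j)=\Delta_jL_j(v)$ and $L_{j+1}(\tau_j)=-\Delta_jL_{j+1}(v)$. So for any vector $x$ and any integer $u$,
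\begin{equation}\label{tangent}
\frac{q_j(x+u\tau_j)-q_j(x)}{d\ell_j}=u\Delta_j\big(L_j(v)L_{j+1}(x)-L_{j+1}(v)L_j(x)\big)-u^2\Delta_j^2L_j(v)L_{j+1}(v).
\end{equation}
The term linear in $u$ vanishes when $x$ is a multiple of $v$. Hence, if $x-W\lambda v\ll_*Y$ and $u\ll_*K$, then \eqref{tangent} is
$$
\ll_*KAY+K^2A^2\ll KAY.
$$

Choose $\bh=(h_0,\dots,h_9)\in\{1,\dots,K\}^{10}$ at random, and set
$$
\xi(\bh)=\xi+W_0\sum_{j=0}^4\big(h_j\kappa_j+h_{5+j}\tau_j\big).
$$
For fixed $\lambda,v,\bh$, this translates $\eta$ by $O_*(KA)$ within its class modulo $W_0$. By \eqref{sizes}, the laws of $\xi$ and $\xi(\bh)$ are within $O_*(1/K)$ of each other. The integrand in Proposition \ref{prop3} is $O_*(\log^5N)$. So we may replace $\xi$ by $\xi(\bh)$, with an error $o(1)$.

Let $\xi_j(\bh)$ be $\xi(\bh)$ with $h_{5+j}$ replaced by $0$. If $\sigma(q_j(\xi_j(\bh)))\ne\sigma(q_j(\xi(\bh)))$, then $q_j(\xi(\bh))$ is within $O_*(KAY)$ of a discontinuity of $\sigma$. By Proposition \ref{prop2}, this has probability $O_*(1/K)$. So the average to be estimated equals
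\begin{equation}\label{ready}
\E\,F(\xi(\bh))\prod_{j=0}^4a\big(L_j(\xi(\bh))\big)\prod_{j=0}^4\sigma\big(q_j(\xi_j(\bh))\big)+o(1).
\end{equation}

\subsection{Removal of the unknown functions}

In \eqref{ready}, the $j$-th factor $a$ does not depend on $h_j$, and the $j$-th factor $\sigma$ does not depend on $h_{5+j}$. We apply Lemma \ref{lem:cs} with $n=10$. The functions $a/B$ have the weight $\nu$, and the functions $\sigma$ have the weight $1$. Thus the absolute value of \eqref{ready} is at most $2B^5Q^{1/1024}+o(1)$, where
$$
Q=\E\prod_{\beta\in\{0,1\}^{10}}F(\xi(\bh^\beta))\prod_{j=0}^4\prod_{\beta:\,\beta_j=0}\nu\big(L_j(\xi(\bh^\beta))\big).
$$

To justify this, we check that the polynomials $L_j(\xi(\bh^\beta))$ with $\beta_j=0$ are separated. The variables are $\lambda,v,\eta,\bh^0,\bh^1$, and the block is $\eta$. Two polynomials with different $j$ satisfy (i). For $p>w$ and any $i,j$, the expression
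$$
L_j(\tau_i)=L_j(\kappa_i)L_{i+1}(v)+L_j(\kappa_{i+1})L_i(v)
$$
is a non-zero linear form in $v$ modulo $p$. Also $L_j(\kappa_i)\not\equiv0\pmod p$ for $i\ne j$. So two polynomials with the same $j$ satisfy (ii). Lemma \ref{lem:sieve} now gives the hypothesis of Lemma \ref{lem:cs}.

Next, condition on the classes of all the variables modulo $r$. This fixes the product of the values of $F$, and the variables remain well distributed. By Lemma \ref{lem:sieve}, the product of the weights has conditional mean $1+O(\cE)+o(1)$. The classes are asymptotically uniform, and $r\mid W$. Therefore
$$
Q=Q_r+O(\cE)+o(1),\qquad Q_r=\E\prod_\beta F(\xi^\beta).
$$
In $Q_r$ the coordinates of $\eta,v,\bh^0,\bh^1$ are uniform on $\F_r$, and
$$
\xi^\beta=\eta+W_0\sum_{j=0}^4\big(h_j^{\beta_j}\kappa_j+h_{5+j}^{\beta_{5+j}}\tau_j\big).
$$

\subsection{The average modulo $r$}

It remains to prove that $Q_r\ll r^{-1/2}$. For $0\le j\le2$ and $\beta\in\{0,1\}^{10}$, put
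$$
G_{j,\beta}=L_j(\xi^\beta)L_{j+1}(\xi^\beta).
$$
Each is a non-zero polynomial over $\F_r$ of degree at most $4$. We claim that
\begin{equation}\label{unique}
G_{1,0}\pm G_{j,\beta}\ \text{ is a non-zero polynomial whenever }(j,\beta)\ne(1,0).
\end{equation}

If $j\ne1$, or if $j=1$ and the sign is $+$, then the part that is quadratic in $\eta$ is non-zero, by the proof of Lemma \ref{lem:F}. In the remaining case, the part linear in $\eta$ is the polar form of $L_1L_2=x(x+2y)$, evaluated at $\eta$ and $\xi^0-\xi^\beta$. This form is non-degenerate, so we need only check that $\xi^0-\xi^\beta$ is not identically zero. Now $r\nmid W_0$, and each $\kappa_i$ is non-zero modulo $r$. Also $\tau_i$ is not identically zero modulo $r$, because $\det(\tau_i,v)=2L_i(v)L_{i+1}(v)$. This proves \eqref{unique}.

By the Schwartz--Zippel bound, the following holds outside a proportion $O(1/r)$ of the points. All the values $G_{j,\beta}$ are non-zero, and $G_{1,0}^2$ differs from every other $G_{j,\beta}^2$.

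For $u\in\F_r^\times$, the substitution
$$
(\eta,v,\bh^0,\bh^1)\longmapsto(u\eta,v,u\bh^0,u\bh^1)
$$
preserves the uniform law and multiplies every $\xi^\beta$ by $u$. At a point outside the exceptional set,
$$
\prod_\beta F(u\xi^\beta)=\prod_{j,\beta}\Kl\big(m(dG_{j,\beta})^{-2}u^{-4};r\big),
$$
and one of the coefficients of $u^{-4}$ occurs exactly once. By Lemma \ref{lem:katz}, the mean over $u$ is $O(r^{-1/2})$. Hence $Q_r\ll r^{-1/2}$, and Proposition \ref{prop3} follows.

\section{Proof of the Theorems}

Take $\delta<\min(\varepsilon/4,1/100)$. Since $B=3s/\delta$, the quantity $B^5e^{-s/1024}$ tends to $0$ as $s\to\infty$. So we can choose $s$, then $r$, then $w$, in such a way that two things hold for large $N$. The bound in Proposition \ref{prop3} is less than $1/40$, and the total error in Proposition \ref{prop1} is less than $1/2$.

Given a large $X$, take $N\asymp_*\sqrt X$ such that every $q_j(\xi)$ is at most $X$. By \eqref{sizes},
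\begin{equation}\label{final}
S\ge X^{(5-\theta)/6-\varepsilon}.
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

Let $\theta=1/3$, and let $d$ be the product of the first $k-3$ odd primes. Suppose that $S_m(X;\mathcal Q_k)\le S$. Then there is a step function $\sigma:\mathbb R\to\{\pm1\}$, with at most $S$ discontinuities, such that $\sigma(q)=\sgn\Kl(m;q)$ for all $q\in\mathcal Q_k$ with $q\le X$.

If $\prod_j\Lambda^*(L_j(\xi))\ne0$, then the $L_j(\xi)$ are five distinct primes greater than $w$. So every $q_j(\xi)$ lies in $\mathcal Q_k$. The class of $\xi$ modulo $d$ is fixed, since $d\mid W_0$. Lemma \ref{lem:cycle} therefore gives
\begin{equation}\label{clash}
\Big|\E\,F(\xi)\prod_ja(L_j(\xi))\sigma(q_j(\xi))\Big|=\E\,|F(\xi)|\prod_ja(L_j(\xi))
\end{equation}
with $a=\Lambda^*$. By Proposition \ref{prop1} and Lemma \ref{lem:F}, the right side is at least $1/20$. By Proposition \ref{prop3}, the left side is less than $1/40$. This contradiction shows that $S_m(X;\mathcal Q_k)>S$, and \eqref{final} gives the theorem.

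\subsection{Proof of Theorem \ref{thm2}}

Let $\theta=1/5$, $d=1$ and $a=\nu$. By Lemma \ref{lem:sieve}, the mean of $\prod_j\nu(L_j(\xi))$ on each class of $\xi$ modulo $r$ is $1+O(\cE)+o(1)$. For $s$ and $w$ large, the right side of \eqref{clash} is again at least $1/20$.

When this product is non-zero, no $L_j(\xi)$ has a prime factor below $z$. Hence $\omega(q_j(\xi))\le2B+3$. We now bound the probability that the product is non-zero but Lemma \ref{lem:cycle} does not apply.

By \eqref{density}, each value of $L_j(\xi)$ has probability $O_*(1/N)$. So the probability that $p^2\mid L_j(\xi)$ for some $p\ge z$ is $O_*(1/z)$.

If a prime $p\ge z$ divides two of the $L_j(\xi)$, then it divides both coordinates of $\xi$. So it divides the non-zero integer \eqref{det}. Given $v$ and $\eta$, this leaves $O_*(1)$ primes $p$. Each of them confines $\lambda$ to one class modulo $p$, unless $p$ divides both coordinates of $v$. The coordinates of $v$ have a common factor at least $z$ with probability $O(1/z)$. So this event has probability $O_*(1/z+A/N)$ in total.

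Let $\sigma$ be the step function given by the sign of $\Kl(m;q)$ on the square-free $q\le X$ with $\omega(q)\le2B+3$. The weights are $O_*(\log^5N)$, so \eqref{clash} holds up to $o(1)$. If $\sigma$ had at most $S$ discontinuities, this would contradict Proposition \ref{prop3}. The theorem follows from \eqref{final}.

\section{Conclusion}\label{sec:concl}

Two problems remain open.

\medskip
\textbf{Problem 1: the exponent $1$.} Our argument gives the exponent $(5-\theta)/6$. In Theorem \ref{thm1}, the value $\theta=1/3$ comes from the range of Lemma \ref{lem:mrstt}. If that lemma held for $H\ge T^{1/5+\varepsilon}$, the same proof would give $4/5$ for three prime factors. The value $1/5$ is the limit of the construction. The spacing argument needs $A^3Y^2\ll N$, and the shifts by $\tau_j$ need $A\le Y$. Under these conditions $NA^2Y\ll N^{8/5}$.

\medskip
\textbf{Problem 2: two prime factors.} Lemma \ref{lem:cycle} has no analogue for products of two odd primes. Such an analogue would need distinct odd primes $p_1,\dots,p_n$, with $n\ge3$ and indices modulo $n$, such that $p_{j+1}\equiv\pm p_{j-1}\pmod{p_j}$ for every $j$. At the largest prime this forces $p_j=p_{j-1}+p_{j+1}$, which is impossible by parity. To our knowledge, sign changes with two prime factors are known only under the hypothesis of exceptional characters, by the work of Drappeau and Maynard \cite{DM}.

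\end{document}
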